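\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\eps{\varepsilon}
\def\th{\theta}
\def\i{{\rm i}}
\def\X{{\bf X}}
\def\esp{{\mathbb E}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\De{\Delta}
\def\Th{\Theta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The infinitely divisible free stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the free stable distributions which are infinitely divisible in the classical sense. Hasebe, Simon and Wang proved this property for $\a\le1$ and conjectured that it always fails for $\a>1$. We show that the true threshold is a critical index $\a_*\in(3/2,14/9)$. For $1<\a\le\a_*$ infinite divisibility holds exactly when the asymmetry reaches a critical level, whose behaviour as $\a\downarrow1$ is computed. For $\a>\a_*$ it never holds. The L\'evy measure is expressed through the zeros of a Wright function.
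\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the free stable laws, that is, the laws whose type is preserved by free additive convolution. They were found in \cite{BV} and studied in Biane's appendix to \cite{BP}. When the index $\a\in(0,2]$ differs from 1, each of them is an affine image of the law of a random variable $\X_{\a,\rho}$ with Voiculescu transform
$$-e^{\i\pi\a\rho}z^{1-\a},\qquad \Im z>0.$$
We follow the parametrization of \cite{HK}, in which $\rho=\mathbb P[\X_{\a,\rho}\ge0]$ and $\X_{\a,1-\rho}$ is distributed as $-\X_{\a,\rho}$. For $\a>1$ the admissible values are $\rho\in[1-1/\a,1/\a]$.

These laws are freely infinitely divisible. Whether they are also classically infinitely divisible (ID) was investigated by Hasebe, Simon and Wang. By Theorems 1 and 3 in \cite{HSW}, all free stable laws of index $\a\le1$ are ID, whereas $\X_{\a,1/2}$ is not ID for $\a>1$ because its characteristic function has real zeros. This obstruction disappears for $\rho\neq1/2$. It is nevertheless conjectured in Remark 3 (a) of \cite{HSW} that $\X_{\a,\rho}$ is never ID when $\a>1$, and we know of no later progress on the question. Our main result disproves the conjecture and completes the classification.

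\begin{theorem}\label{T1}
There exist $\a_*\in(3/2,14/9)$ and a continuous function $\rho_*:(1,\a_*]\to(1/2,1)$ such that, for $\a\in(1,2]$ and $\rho\in[1-1/\a,1/\a]$,
$$\X_{\a,\rho}\ \text{is {\em ID}}\quad\Longleftrightarrow\quad \a\le\a_*\ \text{ and }\ \max(\rho,1-\rho)\ge\rho_*(\a).$$
One has $\rho_*(\a)<1/\a$ for $\a<\a_*$, and $\rho_*(\a_*)=1/\a_*$.
\end{theorem}

In particular, the extreme law $\X_{\a,1/\a}$ is ID if and only if $\a\le\a_*$. For example, $\X_{3/2,2/3}$ is ID.

The next result identifies the L\'evy measure. For $\a\in(1,2)$ we set, once and for all,
$$\eps=\a-1,\quad \tau=1-\frac1\a,\quad \th=\pi\tau,\quad p=\cot\th,\quad \g=1-\frac{3\tau}2,\quad b=\a\eps^{-\tau},\quad c=\frac{\pi}{b\sin\th}\cdot$$
The Wright function
$$\Phi(z)=\sum_{n\ge0}\frac{z^n}{n!\,\Ga(2+\eps n)}$$
is entire of order $1/\a$, and by Theorem 1 in \cite{BS} all its zeros are negative. We write them as $-(cm_n)^\a$ with $0<m_1\le m_2\le\ldots$, and we introduce
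$$\Th(w)=\sum_{n\ge1}e^{-m_nw},\qquad P_{\a,\eta}(r)=\frac{\a}{2\pi r}\,\frac{\sin\a\eta}{\cosh(\a\log r)-\cos\a\eta},$$
$$B(xe^{\i\eta})=\int_0^\infty\Th(rx)\,P_{\a,\eta}(r)\,dr,\qquad u(w)=B(w)-2\Re\Th(w).$$
The function $B$ is defined for $0<\eta\le\pi/\a$, and $u$ for $0<\arg w<\pi/2$.

\begin{theorem}\label{T2}
Let $\a\in(1,2)$, $\rho\in(1/2,1/\a]$ and $\eta=\pi(1-\rho)\in[\th,\pi/2)$. Then
$$\esp[e^{\i tc\X_{\a,\rho}}]=\exp\int_{\mathbb R}(e^{\i tx}-1-\i tx)\,\nu(x)\,dx,$$
where $x\nu(x)=B(xe^{\i\pi\rho})\ge0$ and $x\nu(-x)=u(xe^{\i\eta})$ for $x>0$. The variable $\X_{\a,\rho}$ is {\em ID} if and only if $u\ge0$ on the ray $\arg w=\eta$.
\end{theorem}

All these asymmetric laws are therefore quasi-infinitely divisible in the sense of \cite{LPS}. The theorem also characterizes $\a_*$ and $\rho_*$ through the sign of one harmonic function for each $\a$. Our last result shows that the conjecture fails for every fixed $\rho\in(0,1)\setminus\{1/2\}$ once $\a$ is close enough to 1.

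\begin{theorem}\label{T3}
One has $\rho_*(\a)-1/2\sim2(\a-1)$ as $\a\downarrow1$.
\end{theorem}

The idea of starting from the Hadamard product of $\Phi$ is due to \cite{HSW}, where it is proposed for $\rho=1/\a$ in Remark 3 (b). To exploit it we need information on all the zeros, uniformly in $\a$, whereas the classical results surveyed in \cite{GLM} are asymptotic. We show that $m_n<n+\g$ for every $n$, and we compute exactly the total logarithmic displacement between the two sequences. The dependence on $\rho$ is then handled by the maximum principle. The dependence on $\a$ is handled by a positive convolution kernel for $\a<3/2$, and by a transversality argument near $\a_*$.

The proofs are given in Section 2, and Section 3 contains two remarks. The decimal constants below are bounds on explicit expressions in elementary functions and $\Ga$, rounded in the safe direction.

\section{Proofs of the main results}

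\subsection{Preliminaries}

The semicircle law is not ID, so we assume $\a\in(1,2)$. By symmetry we take $\rho\ge1/2$. Theorem 1.8 in \cite{HK}, or Lemma 1 in \cite{HSW}, states that $\esp[e^{\i t\X_{\a,\rho}}]=\Phi(-t^\a e^{-\i\a\delta})$ for $t>0$, where $\delta=\pi(\rho-1/2)$. Hadamard's theorem then gives
\begin{equation}\label{prod}
\esp[e^{\i tc\X_{\a,\rho}}]=\prod_{n\ge1}\bigl(1-(t/m_n)^\a e^{-\i\a\delta}\bigr),\qquad t>0.
\end{equation}
We will also need Wright's estimate \cite{W}:
\begin{equation}\label{wright}
\Phi(\lambda^\a)\sim(2\pi\a)^{-1/2}(\tau b\lambda)^{-3/2}e^{b\lambda},\qquad\lambda\to+\infty.
\end{equation}

The function $P_{\a,\eta}$ is the Poisson kernel of the sector $0<\arg w<\pi/\a$ relative to the positive half-line. Hence $B$ is positive and harmonic in this sector, with boundary values $\Th$ on that half-line. One has the standard formula
\begin{equation}\label{mom}
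\int_0^\infty r^sP_{\a,\eta}(r)\,dr=\frac{\sin s(\pi/\a-\eta)}{\sin(\pi s/\a)},\qquad |s|<\a.
\end{equation}
It equals $1-\a\eta/\pi$ for $s=0$, and $\sin(\eta+\th)/\sin\th$ for $s=-1$. Set
$$D_\eta(y)=\int_0^\infty e^{-ry}P_{\a,\eta}(r)\,dr,\qquad D=D_\th,\qquad E(y)=2e^{-y\cos\th}\cos(y\sin\th),$$
so that
$$B(xe^{\i\eta})=\sum_nD_\eta(m_nx),\qquad u(xe^{\i\th})=\sum_n(D-E)(m_nx).$$
As $y\to\infty$, the function $y^\a D_\eta(y)$ tends to $\Ga(1+\a)\sin(\a\eta)/\pi$. It is non-decreasing when $\cos\a\eta\le0$, and in that case
\begin{equation}\label{Dup}
D_\eta(y)\le\frac{\Ga(1+\a)\sin\a\eta}{\pi y^\a},\qquad-\a D_\eta(y)\le yD_\eta'(y)\le0.
\end{equation}

The maximum principle will be used in the following form. Let $\Omega$ be a domain contained in the first quadrant. A harmonic function on $\Omega$ which is $O(1/|w|)$, continuous up to $\partial\Omega\setminus\{0\}$ and non-negative there, is either positive on $\Omega$ or identically zero. To see this, add a small multiple of $|w|^{-3/2}\cos(\frac32(\arg w-\frac\pi4))$.

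\subsection{The zeros of the Wright function}

\begin{proposition}\label{zeros}
{\em (a)} The zeros of $\Phi$ are simple. One has $m_n=(n+\g)e^{-\De_n}$ with $\De_n>0$, and
$$\De:=\sum_{n\ge1}\De_n\le1.054\,\tau-2.94\,\tau^2+2.36\,\tau^3<0.117<\log(9/8).$$

{\em (b)} If $\tau\ge1/3$, then $m_n>n+\g-1/8$ for every $n\ge2$.

{\em (c)} If $1/3\le\tau\le5/14$, then $-2\le\frac{d}{d\tau}\log(m_n/m_1)\le3$ for every $n\ge2$.
\end{proposition}

The proof uses a representation of $\Phi$ on the negative axis. It comes from the logarithmic complete monotonicity of a ratio of Gamma functions, a property studied in general in \cite{KP}. Put
$$A=\frac1{12(1-\tau)}+\frac{13}{12\tau}-\frac{47}{24},\qquad\kappa=\frac1\tau+\frac A2-\frac52\cdot$$

\begin{lemma}\label{repr}
There is a smooth positive function $q$ on $[0,\infty)$ such that, for every $m>0$, the number $\Phi(-(cm)^\a)$ is a positive multiple of $\Im[e^{\i\pi(m-\g)}Q(\La)]$, where
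$$\La=\pi m(p-\i),\qquad Q(\La)=1+\int_0^\infty e^{-\La v}q(v)\,dv.$$
One has $q(0)=A$ and $(1+v)q'\le\kappa q$. The function $\hat q=-\partial_\tau q$ is positive, with
$$\hat q(0)=\frac{13}{12\tau^2}-\frac1{12(1-\tau)^2}\qquad\text{and}\qquad(1+v)\hat q'\le(\kappa+A/2)\hat q.$$
\end{lemma}

\begin{proof}
In Hankel's integral $\Phi(-t^\a)=\frac1{2\pi\i}\int e^{s-t^\a s^{-\eps}}s^{-2}ds$, we may collapse the contour onto the rays $\arg s=\pm\pi/\a$, because $\eps\pi/\a=\th<\pi/2$. This gives
$$\Phi(-t^\a)=-\frac1\pi\Im N(te^{-\i\th}),\qquad N(\lambda)=\frac1\lambda\int_0^\infty e^{-\lambda(v+v^{-\eps})}\frac{dv}{v^2}\quad(\Re\lambda>0).$$
For large $s$ one finds
\begin{align*}
\int_0^\infty\lambda^{s-1}N(\lambda)\,d\lambda&=(1-\tau)\Ga((1-\tau)s)\Ga(\tau s-1)\\
&=Cb^{-s}\Ga(s-3/2)\exp\int_0^\infty e^{-sx}l(x)\,dx,
\end{align*}
where $C>0$ and
$$l(x)=\frac1x\left(\frac1{1-e^{-x/(1-\tau)}}+\frac{e^{x/\tau}}{1-e^{-x/\tau}}-\frac{e^{3x/2}}{1-e^{-x}}\right),\qquad l(0)=A.$$
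The second equality follows by comparing second logarithmic derivatives, using $(\log\Ga)''(z)=\int_0^\infty xe^{-zx}(1-e^{-x})^{-1}dx$, and then applying Stirling's formula.

We claim that $l>0$ and $l'\le l/\tau$. For $\tau=1/2$ one has
$$l(x)=\frac38\,e^{2x}\,\frac{S(3x/4)S(x/4)}{S(x)},\qquad S(x)=\frac{\sinh x}x,$$
and the last ratio decreases because $\log S$ is convex. Next, let $H(s)=S(\sqrt s/2)^{-2}=\prod_{j\ge1}(1+s/(4\pi^2j^2))^{-2}$, which is convex and decreasing. Then
$$L(x):=-\partial_\tau l(x)=\frac{e^{x/\tau}}{\tau^2}+\frac{H(x^2/(1-\tau)^2)-H(x^2/\tau^2)}{x^2}\cdot$$
The last term is non-negative and non-increasing in $x$. Hence $L>0$ and $L'\le L/\tau$, and the claim follows by integrating from $\tau$ to $1/2$.

Set $\mu=\sum_{j\ge1}l^{*j}/j!$ and $q(v)=(1+v)^{-5/2}\mu(\log(1+v))$. Mellin inversion and analytic continuation give
$$N(\lambda)=C(b\lambda)^{-3/2}e^{-b\lambda}Q(b\lambda).$$
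For $\lambda=cme^{-\i\th}$ we have $b\lambda=\La$. Since $3\th/2=\pi(1-\g)$, the first assertion follows.

From $(l^{*j})'=Al^{*(j-1)}+l'*l^{*(j-1)}$ we deduce $\mu'\le(1/\tau+A/2)\mu$, which is the inequality for $q$. Finally, $-\partial_\tau\mu=L+L*\mu$. The derivative of this function is $L'+AL+L*\mu'\le(1/\tau+A)(L+L*\mu)$, which is the inequality for $\hat q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeros}]
(a) We have $\tau\kappa\le\frac{37}{24}(1-2\tau)$. Since $\th\cot\th$ is concave in $\tau^2$, we also have $\tau\Re\La=m\th\cot\th\ge m(1-4\tau^2)$. As $(1+\g)(1+2\tau)\ge2$, it follows that $\Re\La>\max(\kappa,0)$ whenever $m\ge\frac89(1+\g)$. For such $m$ the function $e^{-v\Re\La}q(v)$ decreases, so its sine transform $\Im Q(\La)$ is positive; this is the classical device of P\'olya \cite{P}.

Therefore $\Phi(-(c(n+\g))^\a)$ has the sign $(-1)^n$ for $n\ge1$. Since $\Phi(0)=1$, the sequence $(m_j)$ meets $(0,1+\g)$ and every interval $(n-1+\g,n+\g)$ with $n\ge2$. In particular $\De_n>0$.

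The sum $\sum_n\log(1+(y/(n+\g))^\a)$ has Mellin transform $\pi\zeta(s,1+\g)/(s\sin(\pi s/\a))$ with respect to $y^{-s-1}dy$, where $\zeta$ is the Hurwitz function and $1<s<\a$. The residues at $s=1$ and $s=0$, together with Lerch's formula, show that this sum equals
$$\frac{\pi y}{\sin\th}-\frac32\log y+\a\log\frac{\Ga(1+\g)}{\sqrt{2\pi}}+o(1),\qquad y\to\infty.$$
Subtract it from $\log\Phi((cy)^\a)=\sum_n\log(1+(y/m_n)^\a)$. The difference increases to $\a\De$, and (\ref{wright}) yields
$$\De=\frac\tau2\log2\pi+\frac{1-\tau}2\log(1-\tau)+\frac{3(1-\tau)}2\log\frac{\sin\th}\th-\log\Ga\Bigl(2-\frac{3\tau}2\Bigr).$$
The cubic bound follows from the Taylor estimates
$$\tfrac{1-\tau}2\log(1-\tau)\le-\tfrac\tau2+\tfrac{\tau^2}4+0.114\,\tau^3,\qquad\log\tfrac{\sin\th}\th\le-\tfrac{\th^2}6,$$
$$\log\Ga(2-z)\ge-0.4228\,z+0.3224\,z^2+0.0673\,z^3.$$
The maximum of the cubic on $[0,1/2]$ is attained near $\tau=0.262$ and is less than $0.117$.

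If there were a zero besides one simple zero in each of the above intervals, we would have $m_n\le n-1+\g$ for all large $n$, and hence $\De=\infty$. So the zeros are simple, they are smooth functions of $\tau$, and
\begin{equation}\label{phase}
\pi m_n+\arg Q(\La)=\pi(n+\g),\qquad\La=\pi m_n(p-\i),\quad\arg Q(\La)\in(0,\pi).
\end{equation}

(b) Let $g\ge0$ be non-increasing and integrable. Writing $g$ as a mixture of indicator functions shows that $\int_0^\infty e^{\i\pi mv}g(v)\,dv$ lies in the closed disc with centre $\i g(0)/(\pi m)$ and radius $g(0)/(\pi m)$. Hence, with $h=A/(\pi m_n)$,
$$\arg Q\le2\arctan h<2h.$$
By (\ref{phase}), the number $d=n+\g-m_n\in(0,1)$ satisfies $d(n+\g-d)<2A/\pi^2$. For $n\ge2$ and $d\ge1/8$, the left-hand side is at least $(23-12\tau)/64$. This exceeds $2A/\pi^2$ at $\tau=1/3$ and at $\tau=1/2$, hence in between because $A$ is convex. Thus $d<1/8$.

(c) Here $A\le17/12$ and $\kappa>0$. Moreover $m=m_n\ge1.3$, and $m\ge2.33$ if $n\ge2$. Write $\La'=\La-\kappa=\pi m(a-\i)$. Then $a\ge p-\kappa/4.08\ge0.26$, because the middle expression decreases in $\tau$ on our interval.

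Let $V\in[0,\infty]$ be a random variable with $\mathbb P[V>v]=e^{-\kappa v}q(v)/A$. We have
$$Q=1+A\,\esp\int_0^Ve^{-\La'v}dv,\qquad-\partial_\La Q=\frac A{\La'^2}\,\esp\bigl[1-(1+\La'V)e^{-\La'V}\bigr].$$
The integral $\int_0^Te^{-av}\cos v\,dv$ is smallest at $T=0$ or $T=3\pi/2$, so it is at least $-0.034$. As $h\le0.347$, we get $|Q|\ge\Re Q\ge0.98$. With $s=V\Re\La'$ we also have
$$|(1+\La'V)e^{-\La'V}|^2\le(1+2s+15.8s^2)e^{-2s}\le1.61^2.$$
Since $|\La|\le2\pi m/\sqrt3$ and $|\La'|^2\ge1.0676(\pi m)^2$, the quantity $W=\La\,\partial_\La Q/Q$ satisfies $|W|\le1.3/m$.

Next, $\Re\La'\ge0.26\,\pi m>A/2$, so $e^{-v\Re\La}\hat q(v)$ decreases. The disc estimate of (b) thus applies to $-\partial_\tau Q$, with $\hat q(0)\le9.5625$. Using $1-\cos\arg Q\le2h^2\le0.241$, we obtain
$$-0.75/m\le\Im(-\partial_\tau Q/Q)\le6.22/m.$$
Differentiating (\ref{phase}) and setting $\omega_n=\frac d{d\tau}\log m_n$ gives
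$$\pi m\,\omega_n=-\frac{3\pi}2-\Im\bigl[W(\omega_n-\pi p-\i\pi)\bigr]+\Im(-\partial_\tau Q/Q).$$
Since $|\omega_n-\pi p-\i\pi|\le|\omega_n|+3.63$, this implies $-1.05\le\omega_n\le0$ for $n\ge2$, and $-2.9\le\omega_1\le1.21$. If $\omega_1>0$, then $\omega_1<2\pi p$, so that $|\omega_1-\pi p-\i\pi|\le3.63$ and the same identity gives $\omega_1\le0.91$. Hence $-2\le\omega_n-\omega_1\le3$.
\end{proof}

We record some consequences of part (a). Set $\Th_0(w)=e^{-(1+\g)w}/(1-e^{-w})$. Then
\begin{equation}\label{theta}
e^{-(1+\g)x}\Bigl(\frac1x+\frac12\Bigr)\le\Th(x)\le\frac{e^\De}x,\qquad|\Th-\Th_0|(xe^{\i\eta})\le\frac{\De}{e\cos\eta}\cdot
\end{equation}
The second estimate comes from integrating $m\partial_me^{-mw}$ over intervals of logarithmic length $\De_n$. By dominated convergence, the same argument shows that $\Th-\Th_0\to0$ as $x\to0$. Together with (\ref{mom}), this gives
\begin{equation}\label{origin}
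u(xe^{\i\eta})=\frac{\sin(\eta-\th)}{x\sin\th}+\Bigl(\g+\frac12\Bigr)\Bigl(1+\frac{\a\eta}\pi\Bigr)+o(1),\qquad x\to0.
\end{equation}
Moreover $u=O(1/|w|)$. Finally $u(xe^{\i\eta})>0$ for large $x$, because $B$ is at least of order $x^{-\a}$ while $\Th$ decays exponentially. These statements are locally uniform in $\eta\in(0,\pi/2)$.

\subsection{Proof of Theorem \ref{T2}}

We first treat one factor of (\ref{prod}). The computation is the one behind the classical splitting of the Mittag-Leffler function into a monotone part and an oscillating part \cite{GM}. Let
$$f(t)=-\i\,\frac d{dt}\log(1-t^\a e^{-\i\a\delta})\quad(t>0),\qquad f(-t)=\overline{f(t)}.$$
This function is continuous and square integrable, with $f(0)=0$. Its Fourier transform is $g(x)=\frac1\pi\Re\int_0^\infty e^{-\i tx}f(t)\,dt$.

In the closed right half-plane, the only pole of the analytic continuation of $f$ is $e^{\i\delta}$, with residue $-\i$. Rotate the contour to $-\i\mathbb R_+$ for a positive argument of $g$, and to $\i\mathbb R_+$ for a negative one. Since $\frac d{dr}\arg(1-r^\a e^{-\i\a\eta})=\pi P_{\a,\eta}(r)$, we obtain for $x>0$
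$$g(x)=D_{\pi\rho}(x),\qquad-g(-x)=D_\eta(x)-2\Re e^{-xe^{\i\eta}}.$$
Thus $g$ is bounded and $O(|x|^{-\a})$, and $f(t)=\int(e^{\i tx}-1)g(x)\,dx$. Integrating in $t$,
$$\log(1-t^\a e^{-\i\a\delta})=\int_{\mathbb R}(e^{\i tx}-1-\i tx)\,\frac{g(x)}x\,dx.$$
Now $\int\min(1,|x|)\,|g(mx)|\,dx=O(m^{-\a})$ and $\sum m_n^{-\a}<\infty$. We may therefore sum over the factors of (\ref{prod}), which gives the formula.

If $\nu\ge0$, the law is ID. Conversely, suppose that it is ID with L\'evy measure $\nu_1$. Move the negative part $\nu^-$ to the other side of the identity. Uniqueness of the L\'evy--Khintchine triplet (Theorem 8.1 in \cite{S}) gives $\nu_1+\nu^-dx=\nu^+dx$, so that $\nu\ge0$. \qed

\subsection{Proof of Theorem \ref{T1}}

We write $\b=14/9$; this value of $\a$ corresponds to $\tau=5/14$ and $\g=13/28$. We also write $r_n=m_n/m_1$ and $z=m_1w$.

\subsubsection{The case $\a\ge\b$}

By Proposition \ref{zeros} (b), $r_n\ge\bar r_n:=1+\frac{28}{41}(n-\frac98)$ for $n\ge2$. Comparison with an integral over $(3/2,\infty)$ gives $\sum r_n^{-\b}\le3.33$ and $\sum r_n^{-2}\le2.17$.

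For $\eta\in[5\pi/14,3\pi/8]$, consider the point $z=2\pi(\cot\eta+\i)$, whose modulus exceeds $6.8$. Since $\Ga(1+\a)|z|^{-\a}$ decreases in $\a$, (\ref{Dup}) yields
$$B(w)\le\frac{\Ga(1+\b)\sin(5\pi/9)}{\pi\,6.8^\b}\times3.33<0.074.$$
On the other hand, $2\Re\Th(w)\ge F(2\pi\cot\eta)$, where
$$F(\xi)=2e^{-\xi}-2\sum_{n\ge2}e^{-\bar r_n\xi}.$$
The function $F$ decreases for $\xi\ge2.6$, since there $\sum_{n\ge2}\bar r_ne^{-(\bar r_n-1)\xi}<1/2$. Summing the geometric series gives
$$F(2\pi\cot(5\pi/14))>0.078,\qquad F(2\pi\cot(3\pi/8))>0.11.$$
Hence $u$ takes a negative value on every ray of angle $\eta\in[5\pi/14,3\pi/8]$.

Suppose now that $u\ge0$ on a ray of angle $\eta_1\in(3\pi/8,\pi/2)$. Let $B_2$ be the Poisson integral of the same function $\Th$ with the kernel $P_{2,\eta}$. Then $u+B_2$ vanishes on the positive half-line and is non-negative on the ray $\eta_1$, so it is non-negative in between. But at the above point with $\eta=3\pi/8$, (\ref{Dup}) gives $B_2<0.022$, whence
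$$u+B_2<0.074+0.022-0.11<0,$$
a contradiction. Since $\th\ge5\pi/14$, Theorem \ref{T2} shows that no $\X_{\a,\rho}$ with $\a\ge\b$ and $\rho>1/2$ is ID.

\subsubsection{The extreme ray near the origin}

In the next lemma the sequence $(m_n)$ and the number $\g$ are not tied to the index $\a$.

\begin{lemma}\label{near}
Let $\a\in[3/2,\b]$ and $\g\in[13/28,1]$. Define $\Th,B,u$ from any sequence $m_n=(n+\g)e^{-\De_n}$ with $\De_n\ge0$ and $\sum\De_n\le0.117$. Then:

{\em (a)} $\frac d{d\a}\log P_{\a,\th}(r)\le1/\a-1.9$ for every $r>0$, where $\th=\pi(1-1/\a)$.

{\em (b)} $B(xe^{\i\th})\ge1.35/(y^\b+1.3)$ whenever $y\ge\max(2.85,(1+\g)x)$.

{\em (c)} $u(xe^{\i\th})>0$ whenever $\sigma:=(1+\g)x\sin\th\le4\pi/3$.
\end{lemma}

\begin{proof}
(a) With $v=\a|\log r|$, the derivative equals
$$\frac1\a+\pi\cot\pi\eps-\frac{\a^{-1}v\sinh v+\pi\sin\pi\eps}{\cosh v-\cos\pi\eps}\cdot$$
Here $\pi\eps\in[\pi/2,5\pi/9]$, so the cotangent is non-positive. Expanding in powers of $v$, the numerator of the last fraction minus $1.9$ times its denominator is at least $0.863-0.3072v^2+0.0279v^4$, which is positive.

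(b) By (a), $P_{\a,\th}(r)\ge P_{\b,5\pi/14}(r)\ge0.487\,r^{\b-1}/(1+0.35r^\b+r^{2\b})$. By (\ref{theta}), $\Th(rx)\ge e^{-ry}(1.464/(ry)+1/2)$. Jensen's inequality for $s\mapsto1/s$ then gives
$$B\ge\frac{0.487\,M_1}{y^\b+0.35M_2/M_1+y^{-\b}M_3/M_1},\qquad M_j=1.464\,\Ga(j\b-1)+\frac{\Ga(j\b)}2\cdot$$
The claim follows from $M_1>2.78$, $M_2<2.66$ and $M_3<13.3$.

(c) Let $w=xe^{\i\th}$, and let $S(w/2)=\prod_j(1+w^2/(4\pi^2j^2))$ as before. The continuous argument of $1/\Th_0(w)$ is
$$\chi=\th+(\g+\tfrac12)x\sin\th+\arg S(w/2)=\sigma+\arg(1-e^{-w}),$$
and $\arg S(w/2)\ge0$. Since $\sigma/2\le\Im w<\pi$, we have $\arg(1-e^{-w})\le(\pi-\sigma/2)/2$, and so $\chi\le3\pi/2$.

By (\ref{theta}), $2\Re(\Th-\Th_0)(w)<0.2$. This can be improved to $0.1$ when $\sigma\ge2.475$. Indeed, all the arguments $y$ of $E$ which are involved then satisfy $t=y\sin\th\ge2.2$. In this range
$$-yE'(y)=2ye^{-y\cos\th}\cos(t-\th)\le0.84,$$
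as one sees by treating $t\le\th+3\pi/2$ and $t\ge\th+3\pi/2$ separately.

If $\chi\ge\pi/2$, then $\Re\Th_0\le0$. Part (b) gives $B>0.2$ for $\sigma\le2.475$ (take $y=2.86$) and $B>0.1$ for $\sigma\le4\pi/3$ (take $y=4.84$). Hence $u>0$.

If $\chi<\pi/2$, then $x<0.63$ and $e^{-(\g+1/2)x\cos\th}\le1-x^2/24\le|S(w/2)|$. By concavity of the cosine,
$$2\Re\Th_0\le\frac2x\cos\bigl(\th+(\g+\tfrac12)x\sin\th\bigr)\le\frac{2\cos\th}x-\frac32\Bigl(\g+\frac12\Bigr).$$
From $\Th(x)\ge1/x-(1+\g)$ and (\ref{mom}) we get $B\ge2\cos\th/x-(1+\g)/2$. Therefore $u\ge\g+1/4-0.2>0$.
\end{proof}

\subsubsection{The extreme ray for $\a\le3/2$}\label{low}

We show that $u>0$ on the ray $\arg w=\th$. Write $k_\a=D-E$ to display the index. By (\ref{mom}),
$$\int_0^\infty y^{s-1}k_\a(y)\,dy=-\frac{\Ga(s)\sin\pi s}{\sin(\pi s/\a)},\qquad0<s<\a.$$
For $\a<3/2$, another use of (\ref{mom}) shows that
$$k_\a(y)=\int_0^\infty k_{3/2}(ry)\,P_{\a,\,\pi/\a-2\pi/3}(r)\,dr.$$
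This identity can be summed over $y=m_nx$, because $k_{3/2}(y)=O(y^{-s})$ for $s\in(1,\a)$. So it is enough to prove that
$$\Sigma:=\sum_{n\ge1}k_{3/2}(m_nx)>0,\qquad x>0,$$
where $(m_n)$ and $\g\in[1/2,1)$ are those of the given $\a\le3/2$.

Set $t_n=m_nx\sqrt3/2$ and $\sigma=(1+\g)x\sqrt3/2$. By Lemma \ref{near} (c) we may assume $\sigma>4\pi/3$, so that $3.72<t_1\le\sigma$. We have $\log\frac{2+\g}{1+\g}\ge\log\frac32+\frac\tau4+\frac{5\tau^2}{32}$, and Proposition \ref{zeros} (a) gives
$$\De-\frac\tau4-\frac{5\tau^2}{32}\le0.804\,\tau-3.09\,\tau^2+2.36\,\tau^3\le0.06.$$
Hence $e^{-\De}(2+\g)/(1+\g)\ge1.41$, and $t_n\ge0.47(n+1)\sigma$ for $n\ge2$. In particular,
$$t_2\ge1.41\,t_1,\qquad t_3>5\pi/2.$$
In the other direction, $t_n\le\frac98\,t_j\,(n+\frac12)/(j+\frac12)$ for $n>j$.

At index $3/2$ one has $D(y)=\frac3{2\pi}\int_0^\infty e^{-ry}r^{1/2}(1+r^3)^{-1}dr$. Jensen's inequality gives $k_{3/2}(2t/\sqrt3)\ge D_-(t)-E_+(t)$, where
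$$D_-(t)=\frac{0.341}{t^{3/2}+8.6\,t^{-3/2}},\qquad E_+(t)=2e^{-t/\sqrt3}\max(\cos t,0).$$
On $[3\pi/2,5\pi/2]$ the maximum of $t^{3/2}E_+(t)$ is attained near $5.97$ and is less than $0.885$. On $[7\pi/2,\infty)$ it is attained near $12.14$ and is less than $0.0697$. Therefore
$$t^{3/2}(D_--E_+)(t)\ge-0.57\quad(t\ge\pi/2),\qquad t^{3/2}(D_--E_+)(t)\ge0.269\quad(t\ge5\pi/2).$$
By convexity, $\sum_{n\ge2}(n+\frac12)^{-3/2}>1.391$ and $\sum_{n\ge3}(n+\frac12)^{-3/2}>1.145$. There are two cases.

\begin{itemize}
\item If $t_2\ge5\pi/2$, then $t_1^{3/2}\Sigma\ge-0.57+0.269\,(4/3)^{3/2}\times1.391>0$.

\item If $t_2<5\pi/2$, then $t_1<5.571$ and $D_-(t_1)+D_-(t_2)>0.039$. The terms with $n\ge3$ contribute at least $0.269\,(9\pi/8)^{-3/2}\times1.145>0.046$.

It remains to bound $E_+(t_1)+E_+(t_2)$. On $[\pi/2,5\pi/2]$ the function $E_+$ is unimodal, with maximum $E_+(11\pi/6)<0.0623$. We use $t_2\ge1.41t_1$. For $t_1\le3\pi/2$ the sum is at most $0.0623$. For $3\pi/2\le t_1\le5.1$ it is at most $E_+(5.1)+E_+(6.64)<0.081$. For $t_1\ge5.1$ it is at most $0.0623+E_+(7.19)<0.082$. Hence $\Sigma>0.039+0.046-0.082>0$.
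\end{itemize}

\subsubsection{The extreme ray for $3/2\le\a\le\b$}\label{mid}

In this range $\th\in[\pi/3,5\pi/14]$ and $p/(1+\g)\ge0.328$. Put $a_n=0.328(n-\frac98)$. By Proposition \ref{zeros} (b), for $n\ge2$,
\begin{equation}\label{gaps}
p(r_n-1)\ge pd_n\ge a_n,\qquad\text{where }d_n=\frac{m_n}{1+\g}-1.
\end{equation}
Let $z=ye^{\i\th}$, $t=y\sin\th$ and $\sigma=(1+\g)t/m_1\in[t,9t/8]$. We study
$$K(\tau,y)=u(w)=\sum_{n\ge1}(D-E)(r_ny).$$
By Lemma \ref{near} (c), $K>0$ for $\sigma\le4\pi/3$.

\smallskip
{\em Step 1: positivity for $t\ge5\pi/2$.} By (\ref{gaps}),
\begin{equation}\label{tail}
\sum_{n\ge2}e^{-(r_n-1)\Re z}\le\sum_{n\ge2}e^{-3\pi a_n/2}<0.33\qquad\text{if }\Re z\ge3\pi p/2.
\end{equation}
Hence $2\Re\Th\le2e^{-pt}(\cos t+0.33)$, while $B\ge1.35/((1.3t)^\b+1.3)$ by Lemma \ref{near} (b). On $[5\pi/2,7\pi/2]$ this gives $2\Re\Th<0.016<0.021<B$. For $t\ge7\pi/2$ we have $2\Re\Th\le2.66e^{-0.48t}$. This bound is less than $0.014$ at $7\pi/2$, and it decays faster than the lower bound on $B$. So $K>0$ for $t\ge5\pi/2$.

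\smallskip
{\em Step 2: the derivatives.} Assume $\sigma\ge4\pi/3$, so that $t>3.72$. Since $se^{-ps}$ decreases for $s\ge1/p$, (\ref{gaps}) gives
\begin{align*}
R:=\sum_{n\ge2}r_ne^{-(r_n-1)pt}&=\frac{\sigma e^{-p\sigma}}{te^{-pt}}\sum_{n\ge2}(1+d_n)e^{-pd_n\sigma}\\
&\le\bar R(\sigma):=\sum_{n\ge2}\Bigl(1+\frac{a_n}{0.48}\Bigr)e^{-a_n\sigma}.
\end{align*}
The function $\bar R$ decreases, and summing the series gives
$$\bar R(4\pi/3)<0.74,\qquad\bar R(3\pi/2)<0.59,\qquad\bar R(5.1)<0.51,\qquad\bar R(6.5)<0.3.$$
Set $J=2ye^{-pt}$. By (\ref{Dup}),
\begin{equation}\label{dy}
J(\cos(\th-t)-R)-\a B\;\le\;y\,\partial_yK\;\le\;J(\cos(\th-t)+R).
\end{equation}
Since $d\a/d\tau=\a^2$, Lemma \ref{near} (a) gives $\partial_\tau D\le-1.85\,\a D$. By Proposition \ref{zeros} (c) and (\ref{Dup}), the motion of $r_n$ adds at most $2\a D(r_ny)$ to the derivative of $D(r_ny)$. The same proposition shows that the logarithmic derivative of $r_ne^{\i\th}$ has modulus at most $\sqrt{\pi^2+9}$. Therefore
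\begin{equation}\label{dtau}
\partial_\tau K\le0.15\,\a B-J\bigl(\pi\sin(\th-t)-\sqrt{\pi^2+9}\,R\bigr).
\end{equation}

We have $\cos(\th-t)<-0.85$ on $[3.72,3\pi/2]$, and $\cos(\th-t)<-0.61$ on $[3\pi/2,5.1]$. Thus (\ref{dy}) implies
\begin{equation}\label{decr}
\partial_yK<0\qquad\text{if }\sigma\ge4\pi/3\text{ and }t\le5.1.
\end{equation}

\smallskip
{\em Step 3: double zeros.} Suppose that $K=\partial_yK=0$ at some point. By Lemma \ref{near} (c), Step 1 and (\ref{decr}), we have $5.1<t<5\pi/2$. Moreover $B=2\Re\Th\le J(1+R)/y$ at this point.

If $t\ge6.5$, then $y>7.2$ and
$$\cos(\th-t)>0.61>0.3+1.3\,\b/7.2,$$
which contradicts (\ref{dy}). Hence $t\in(5.1,6.5)$, so that $y>5.66$ and $\sin(\th-t)>0.738$. Then (\ref{dtau}) gives
$$\partial_\tau K/J\le0.15\,\b\times1.51/5.66+0.51\sqrt{\pi^2+9}-0.738\,\pi<-0.03.$$
So $\partial_\tau K<0$ at every double zero.

\smallskip
{\em Step 4: the critical index.} We know that $K>0$ for $y\notin(1,10)$. The function $M(\tau)=\min_{1\le y\le10}K(\tau,y)$ is continuous, and the previous cases give $M(1/3)>0>M(5/14)$. If $M(\tau_0)=0$, then every minimizer is a double zero. By Step 3 and compactness, $M$ is positive just to the left of $\tau_0$ and negative just to the right. Hence $M$ has exactly one zero, and we let $\a_*\in(3/2,\b)$ be the corresponding index.

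Together with \S\ref{low}, this describes $u$ on the ray $\th$. It is positive for $1<\a<\a_*$. It is non-negative and has a zero for $\a=\a_*$. It takes negative values for $\a_*<\a\le\b$.

\subsubsection{The other rays}

Let $\a\le\b$. We claim that
\begin{equation}\label{claim}
u\ge0\text{ on a ray }\eta_1\in(\th,\pi/2)\quad\Longrightarrow\quad u(w)>0\text{ for }\th\le\arg w<\eta_1.
\end{equation}
For $\a\le3/2$ this follows from \S\ref{low} and the maximum principle.

For $\a\in[3/2,\b]$, consider in the $z$-plane the rectangle
$$\mathcal R=\{0<\Re z<4.6,\ 3\pi/2<\Im z<5\pi/2\}.$$
The ray $\th$ crosses both of its horizontal sides. On the part of $\partial\mathcal R$ where $\eta=\arg z\le\th$, we have $\eta>\pi/4$ and $\xi=\Re z\ge3\pi p/2>2.269$. There $P_{\a,\eta}\ge0.92P_{\a,\th}$, so Lemma \ref{near} (b) gives
$$B\ge\frac{1.24}{(9|z|/8)^\b+1.3}\cdot$$
We compare this with $2\Re\Th$, using (\ref{tail}).

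\begin{itemize}
\item On the lower side, $2\Re\Th\le0.66e^{-\xi}$. At $\xi=2.269$ this is less than $0.069$, while the bound on $B$ exceeds $0.072$. The ratio of the two bounds improves as $\xi$ increases.

\item On the upper and right sides, $|z|<9.11$ and hence $B>0.032$. On the upper side $2\Re\Th\le0.66e^{-3.78}<0.016$. On the right side $2\Re\Th\le2.66e^{-4.6}<0.027$.
\end{itemize}

So $u>0$ on this part of $\partial\mathcal R$. In particular $K>0$ at $t=3\pi/2$, and then for all $t\le3\pi/2$ by (\ref{decr}) and Lemma \ref{near} (c). By Step 1, $u$ is therefore positive on the part of the ray $\th$ lying outside $\mathcal R$. The maximum principle in the domain
$$\{\th<\arg z<\eta_1\}\cup\{z\in\mathcal R:\arg z<\eta_1\}$$
now proves (\ref{claim}).

\subsubsection{End of the proof}

For $\a\le\b$, let $I_\a$ be the set of $\eta\in[\th,\pi/2]$ such that $\X_{\a,1-\eta/\pi}$ is ID. It is closed, because infinite divisibility is preserved by weak limits. It does not contain $\pi/2$, by Theorem 1 (b) in \cite{HSW}.

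By Theorem \ref{T2}, (\ref{claim}) and \S\ref{mid}, the set $I_\a$ is empty for $\a>\a_*$ and equals $\{\th\}$ for $\a=\a_*$. For $\a<\a_*$ it is an interval $[\th,\eta_*(\a)]$. In that case $\eta_*(\a)>\th$. Indeed, by (\ref{origin}) and the positivity of $u$ at infinity, the strict positivity of $u$ on the ray $\th$ extends to slightly larger angles. We set $\eta_*(\a_*)=\th$ and $\rho_*=1-\eta_*/\pi$.

It remains to prove continuity. The function $\eta_*$ is upper semicontinuous, again by weak closedness. It is lower semicontinuous at $\a_*$ because $\eta_*\ge\th$. Let $\a<\a_*$ and $\eta\in(\th,\eta_*(\a))$, so that $u>0$ on the ray $\eta$ by (\ref{claim}). From (\ref{mom}) and (\ref{theta}),
$$u(xe^{\i\eta})\ge\frac{\sin(\eta-\th)}{x\sin\th}-C,\qquad x\le1,$$
with $C$ locally uniform in $\a$. The positivity for large $x$ is also locally uniform in $\a$, and $u$ is jointly continuous. Hence $u$ stays positive on this ray for nearby indices. This proves lower semicontinuity and completes the proof. \qed

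\subsection{Proof of Theorem \ref{T3}}

Fix $C>0$ and let $\rho=1/2+C\eps$, so that $\eta=\pi/2-\delta$ with $\delta=C\pi\eps$. As $\eps\to0$ we have $\th\sim\pi\eps$, $\g\to1$ and $\De=O(\eps)$. By Theorem \ref{T1}, it suffices to show that for small $\eps$ the law is ID if $C>2$ and is not ID if $C<2$.

Suppose $C>2$. For small $\eps$, Proposition \ref{zeros} (a) gives
$$e^{-2x}/x\le\Th(x)\le e^\De e^{-x/2}/x.$$
Let $w=xe^{\i\eta}$ and $\xi=x\sin\delta$. Keeping only $r\le\frac14\sin\delta$ in the integral defining $B$, we get
$$xe^{\xi/2}u(w)\ge\int_0^{(\sin\delta)/4}P_{\a,\eta}(r)\,\frac{dr}r-\frac{2e^\De}{\sin\delta}\sim\frac1{\pi\eps}\Bigl(1-\frac2C\Bigr).$$
Here we used that $P_{\a,\eta}(r)\sim r^\eps/\pi$ uniformly on this interval, and that $\delta^\eps\to1$. The lower bound does not depend on $x$, so $u>0$ on the whole ray.

Suppose $C<2$, and take $w=2\pi(\tan\delta+\i)$. Then $2\Re\Th_0(w)\sim1/(C\pi^2\eps)$. By (\ref{theta}) and (\ref{mom}),
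$$|\Th-\Th_0|(w)=O(1),\qquad B(w)\le\frac{e^\De}{|w|\sin\th}\sim\frac1{2\pi^2\eps}\cdot$$
Hence $u(w)<0$ for small $\eps$. \qed

\section{Further remarks}

\begin{remark}
On the critical curve $\rho=\rho_*(\a)$, the function $x\nu(-x)$ vanishes at some $x>0$. For $\a=\a_*$ this was shown in \S\ref{mid}. For $\a<\a_*$, strict positivity would extend to neighbouring rays and contradict the definition of $\eta_*$. Since $x\nu(-x)$ is positive for large $x$, it is not monotone. The critical laws are thus ID but not self-decomposable.
\end{remark}

\begin{remark}
We have no closed form for $\a_*$ or $\rho_*$ beyond their characterization by Theorem \ref{T2}. We expect $\rho_*$ to be increasing, but we have not proved it. The transversality argument of \S\ref{mid} concerns only the extreme ray, on which the first zero of $\Phi$ dominates.
\end{remark}

\end{document}
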